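# A short proof of the scaling limit theorem for peeling explorations of the Brownian half-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mourichoux and Riera explore the Brownian half-plane by removing hulls of radius $\varepsilon$ one after another. They show that, as $\varepsilon\to0$, the hulls converge to a Poisson family of Brownian disks, and that nearest-neighbour exploration curves are tight, jointly with their boundary-length and volume processes. We give a short proof of this theorem. Tightness is reduced to Kolmogorov's criterion by joining two points of the curve along the better of the two sides of the boundary. The disks come from an exact identity between one side of a hull and an initial part of a Brownian disk.

## 1. Introduction

The Brownian half-plane $(\mathfrak H,D)$ is the random metric space obtained by rescaling the uniform infinite half-plane quadrangulation [2, 8]. It carries a volume measure $\mathrm{Vol}$ and a boundary curve $\Lambda:\mathbb R\to\mathfrak H$. Random planar maps are often studied by peeling, that is, by uncovering their faces one at a time [1]. Curien and Le Gall [7] found the scaling limits of perimeter and volume in such explorations. Gwynne and Miller [9] found that of the exploration following a percolation interface.

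Le Gall and Riera [14] showed that the continuum has a peeling step of its own. The *hull* of radius $\varepsilon$ around a boundary point is the closed ball with its bounded holes filled in, and removing it leaves an independent Brownian half-plane. Mourichoux and Riera [15] iterate this step. Their exploration is *nearest-neighbour* when each new centre lies on the arc exposed by the previous hull, at i.i.d. relative positions of mean $1/2+d\varepsilon^\vartheta$. The centres then trace a curve.

We give a short proof of their main theorem [15, Theorem 9.1], including the convergence results that it incorporates [15, Theorem 6.6 and Proposition 7.2]. Informally, the following holds as $\varepsilon\to0$.

- For any exploration, the swallowed boundary lengths converge after centring to two independent $3/2$-stable processes. The hulls converge to Brownian disks attached to the jumps, and the explored volume converges to the volume of these disks (Theorem 4.4).
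- For a nearest-neighbour exploration, the left and right boundary-length processes converge, with a transition at $\vartheta=1$ (Proposition 5.1).
- The curves are tight jointly with these objects, and every limit can be drawn on the original half-plane (Theorem 6.1).

Let us first explain the proof of tightness. In [15], following [9, Section 5], the exploration is cut at its large jumps, and the perimeter, volume and diameter of each piece are estimated. This uses an FKG inequality for Bessel processes and lower bounds on the volumes of all small balls. We estimate only the distance between two centres separated by a rescaled time $t$. One can go from the first to the second along the old boundary and back along the new one. On a given side, the boundary length needed has tail exponent $3/2$, so this route has moments only of order $p<3$. They are of size $t^{p/3}$, which just fails Kolmogorov's criterion. However, there are two sides, and their heavy-tailed parts are independent. Taking the better side squares the tail and gives a fourth moment of order $t^{4/3}$, which is enough.

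For the hulls, [15] computes a Laplace transform, constructs the hull conditioned on its three boundary lengths, and proves estimates on conditioned Bessel processes. We use instead that one side of a hull has *exactly* the law of an initial part of a Brownian disk, under a $\sigma$-finite measure. The rest of the hull is independent of that side and shrinks by scaling. Dominated convergence then gives the disks, the stable processes and the volume together. We neither use nor reprove the limit theorem under exact conditioning [15, Theorem 6.3].

Several ideas are borrowed. Bounding distances along the old and new boundaries comes from [9, 15], and the bookkeeping (5.3) from [6] and [15, Lemma 7.1]. Comparing a hull and a disk through a common piece of forest is the idea of [15, Section 6.2], and the last step of Theorem 6.1 is as in [15]. Lemma 4.1 is a form of the classical decompositions of Bessel excursions due to Williams [18] and Pitman and Yor [16]; we include its proof. No result of [15] is used.

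**Organisation of this paper.** Sections 2 and 3 collect definitions and the published results we need. Section 4 treats the hulls, Section 5 contains the distance estimate, and Section 6 proves the main theorem. We also show there that the same estimate recovers the Hölder regularity obtained in [15].

## 2. Preliminaries

### 2.1 Decorated metric spaces

Let $\mathbb M$ be the set of isometry classes of compact metric spaces equipped with a finite measure and a curve. Curves defined on an interval are extended by constants, and the root is the position at time $0$. The distance $d_{\mathrm{GHPU}}$ is the infimum, over isometric embeddings in a common space, of the largest of the Hausdorff, Prokhorov and uniform distances. Let $\mathbb M_\infty$ be the analogous set of boundedly compact length spaces with one or two curves issued from the root, with the local GHPU topology. Both spaces are Polish [8, 11].

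A sequence converges in $\mathbb M$ (resp. $\mathbb M_\infty$) if and only if it embeds, with its limit, in a single compact (resp. boundedly compact) space where the sets, measures and curves converge (resp. converge locally). This is [8, Propositions 1.5 and 1.9], where the number of curves plays no role. It has two consequences, the second by the Arzelà–Ascoli theorem.

**(a)** For compact length spaces, convergence in $\mathbb M$ implies convergence in $\mathbb M_\infty$.

**(b)** Take a compact set of one-curve spaces, and add second curves that start at the root and have a common modulus of continuity on each bounded interval. The resulting set is relatively compact in $\mathbb M_\infty$.

### 2.2 Labelled forests and the Brownian disk

The Brownian snake excursion measure $\mathbb N_x$ describes a compact real tree with a contour order, a volume measure of mass $\sigma$, and continuous labels equal to $x$ at the root [12]. It is invariant under reversal of the contour. Let $\mathbb N_x^*$ be its restriction to trees with positive labels.

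We use the *special Markov property* in the following form [14, Section 2.3]. Let $x>\varepsilon>0$ and, under $\mathbb N^*_x$, cut each branch where its label first reaches $\varepsilon$. Given what remains, the removed subtrees form a Poisson measure of intensity $\mathcal Z_\varepsilon\,\mathbb N^*_\varepsilon$, where $\mathcal Z_\varepsilon$ is the exit measure at level $\varepsilon$.

Let $w\geq0$ be continuous on $I=[0,z]$ or $I=\mathbb R$, with $w(0)=0$. The *forest over $w$* is obtained by labelling $I$ with $w$ and grafting on it the atoms of a Poisson measure of intensity $2\,dt\,\mathbb N^*_{w(t)}$. We call it $\mathcal T$, and write $\mathcal T_{[0,t]}$ for its part over $[0,t]$. Joining the two ends of $I$ makes the contour order cyclic, so that two points $a,b$ delimit two contour arcs $[a,b]$ and $[b,a]$. Writing $\ell$ for the labels, set
$$D^\circ(a,b)=\ell_a+\ell_b-2\max\Big(\min_{[a,b]}\ell,\ \min_{[b,a]}\ell\Big),\qquad D(a,b)=\inf\sum_{i=1}^pD^\circ(a_{i-1},a_i),\tag{2.1}$$
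where the infimum is over finite chains from $a_0=a$ to $a_p=b$. Then
$$|\ell_a-\ell_b|\le D(a,b)\le D^\circ(a,b)\le\ell_a+\ell_b .\tag{2.2}$$
Let $\Pi$ be the projection onto $\mathcal T/\{D=0\}$. The quotient is equipped with $D$, the image $\mathrm{Vol}$ of the volume measure, and the curve $(\Pi(t))_{t\in I}$. By (2.2), labels are distances to the root $\Pi(0)$.

When $w/\sqrt3$ is a five-dimensional Bessel bridge from $0$ to $0$ of duration $z$, the quotient is the *free Brownian disk* $\mathbb D$ of perimeter $z$, rooted at a uniform boundary point [13]. We write $\mathbb P_z$ for this law. By time reversal of the bridge and of the trees, the law of $\mathbb D$ is unchanged when its boundary loop is reversed.

The volume of $\mathbb D$ is distributed as $z^2\xi$, where $\xi$ has density $(2\pi u^5)^{-1/2}e^{-1/(2u)}$ and mean $1$ [3]. This mean volume also equals $2\int_0^z\mathbb E_z[\mathbb N^*_{w(t)}(\sigma)]\,dt$. Hence, by scaling,
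$$\mathbb N_x^*(\sigma)=cx^2\quad\text{with }c<\infty.\tag{2.3}$$

## 3. The Brownian half-plane and its peeling explorations

### 3.1 Hulls and the spatial Markov property

Everything recalled in this subsection is in [14, Sections 3 and 4]. Take $w=\sqrt3\,|B|$, where $B$ is a two-sided Brownian motion in $\mathbb R^5$ with $B_0=0$. The quotient of the forest over $w$ is the Brownian half-plane $(\mathfrak H,D,\mathrm{Vol},\Lambda)$ [5, 13]. It is a boundedly compact length space. Its law is invariant under shifts of $\Lambda$, and under multiplying distances, boundary lengths and volumes by $\lambda,\lambda^2,\lambda^4$. If $G$ is a standard Gaussian vector in $\mathbb R^5$, then
$$D(\Lambda(0),\Lambda(s))\overset{(d)}=\sqrt{3|s|}\,|G|.\tag{3.1}$$

Let $K$ be the hull of radius $\varepsilon$ around $\Lambda(0)$. It is compact, and its topological boundary $\partial K$ lies on the sphere of radius $\varepsilon$. Put
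$$X^\pm=\sup\{t\ge0:w(\pm t)=\varepsilon\}.$$
The set $\Pi^{-1}(K)$ has three parts:

- the forest over $[0,X^+]$;
- the forest over $[-X^-,0]$;
- in the other trees, the points whose ancestral line reaches the label $\varepsilon$.

Let $Z$ be the sum of the exit measures at level $\varepsilon$ of these other trees. The variables $X^-,X^+,Z$ are independent, $Z$ is exponential with mean $2\varepsilon^2/3$, and
$$\mathbb P(X^\pm\in dz)=\varepsilon^3e^{-\varepsilon^2/(6z)}\,\nu(dz),\qquad\nu(dz):=\frac{z^{-5/2}\,dz}{3\sqrt{6\pi}}.\tag{3.2}$$
In particular $\mathbb E[X^\pm]=\varepsilon^2/3$.

The intrinsic distance on the interior of $K$ extends continuously to a distance $D^\bullet$ on $K$. We view $K$ as an element of $\mathbb M$, with $D^\bullet$, the restriction of $\mathrm{Vol}$, and a loop of duration $L=X^-+Z+X^+$. This loop follows $t\mapsto\Lambda(-t)$ for time $X^-$, then $\partial K$ for time $Z$, and returns from $\Lambda(X^+)$ to the root along $\Lambda$. The three lengths are functions of the decorated hull.

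**Spatial Markov property** [14, Theorems 2 and 3]. *Equip the closure of $\mathfrak H\setminus K$ with the continuous extension of the intrinsic distance, the restriction of $\mathrm{Vol}$, and the curve $\Lambda'$ that follows $\partial K$ on $[0,Z]$ and satisfies*
$$\Lambda'(-s)=\Lambda(-X^--s),\qquad\Lambda'(Z+s)=\Lambda(X^++s),\qquad s\ge0.\tag{3.3}$$
*This space is a Brownian half-plane independent of $K$.*

### 3.2 Peeling explorations

Fix $\varepsilon\in(0,1)$ and start from $\mathfrak H_0=\mathfrak H$. At step $k\ge1$, remove from $\mathfrak H_{k-1}$ the hull $K_k$ of radius $\varepsilon$ around its root. Then shift the curve $\Lambda'$ by an amount depending only on $K_1,\dots,K_k$ and on independent randomness. This gives a space $\mathfrak H_k$ with distance $D_k$, boundary curve $\Lambda_k$ and root $\mathbf x_k=\Lambda_k(0)$.

By the Markov property and shift invariance, the hulls are i.i.d., and $\mathfrak H_k$ is a Brownian half-plane independent of the first $k$ steps. Since intrinsic distances dominate restricted ones, $D\le D_k$ on $\mathfrak H_k$.

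Write $X_k^\pm,Z_k,L_k$ for the lengths of $K_k$, and set
$$\widetilde H_n^\pm=\sum_{k\le n}\Big(\frac{\varepsilon^2}3-X_k^\pm\Big),\qquad V_n=\sum_{k\le n}\mathrm{Vol}(K_k).$$
Our signs $-$ and $+$ are the superscripts $(\ell)$ and $(\mathrm r)$ of [15]. The *weight* of step $k$ is $e^{-\varepsilon^3k}L_k$. By (3.2) and the law of $Z$, the weights are a.s. distinct and tend to $0$. Let $\mathcal K(\varepsilon)$ be the sequence of triples $(\varepsilon^3k,L_k,K_k)$ sorted by decreasing weight.

Below, constants $C$ never depend on $\varepsilon$.

## 4. Convergence of the discovered regions

We work with the $\sigma$-finite measure
$$\mathbf n=\int_0^\infty\nu(dz)\,\mathbb P_z .$$
Under $\mathbf n$, let $\zeta$ be the perimeter and let $\lambda_\varepsilon$ be the last time at which $w=\varepsilon$, or $0$ if there is none. Since $w>0$ on $(0,\zeta)$, we have $\lambda_\varepsilon\uparrow\zeta$ as $\varepsilon\downarrow0$.

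### 4.1 Comparing a hull with a disk

**Lemma 4.1.** *For every measurable $F\ge0$,*
$$\mathbb E\big[F(\mathcal T_{[0,X^+]})\big]=\varepsilon^3\,\mathbf n\big[F(\mathcal T_{[0,\lambda_\varepsilon]});\ \lambda_\varepsilon>0\big].$$

*Proof.* Given $w$, the trees are grafted by the same rule on both sides, so it suffices to compare the paths $w$.

Fix $t>0$, a functional $f\geq0$ of $w|_{[0,t]}$, and let $S$ be the first time after $t$ at which $w=\varepsilon$. Up to time $S$ and on $\{S<z\}$, the Brownian bridge of duration $z$ in $\mathbb R^5$ has density
$$\Big(\frac z{z-S}\Big)^{5/2}\exp\Big(-\frac{|B_S|^2}{2(z-S)}\Big)$$
with respect to Brownian motion. Integrate this against $\nu(dz)$ over $z>S$. Since $\int_0^\infty u^{-5/2}e^{-x^2/(2u)}du=\sqrt{2\pi}\,x^{-3}$, the result is $(\sqrt3|B_S|)^{-3}=\varepsilon^{-3}$. Therefore
$$\mathbf n[f;\ \lambda_\varepsilon\ge t]=\mathbf n[f;\ S<\zeta]=\varepsilon^{-3}\,\mathbb E[f;\ S<\infty]=\varepsilon^{-3}\,\mathbb E[f;\ X^+\ge t].$$
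As $t$ and $f$ vary, these quantities determine the laws of the paths killed at $\lambda_\varepsilon$ and at $X^+$. ∎

The next lemma is deterministic. Suppose that the forest of a half-plane over $[0,X^+]$ coincides with the forest of a disk $\mathbb D$ over $[0,\lambda_\varepsilon]$, and call this common part $A$. Let $\rho$ and $v$ be the supremum of the labels and the volume of $\Pi^{-1}(K)\setminus A$. Let $\rho'$ and $v'$ be the same quantities for the complement of $A$ in the forest of the disk. A check denotes reversal of the boundary loop.

**Lemma 4.2.** *We have $d_{\mathrm{GHPU}}(\check K,\mathbb D)\le4\varepsilon+\rho+\rho'+v+v'$.*

*Proof.* An arc between two points of $A$ either stays in $A$ or contains the root, whose label is $0$. So $D^\circ$ is the same on $A\times A$ in the two forests. Let $d_A$ be defined as $D$ in (2.1), but with chains confined to $A$. We claim that, in either forest,
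$$d_A-2\varepsilon\le D\le d_A\quad\text{on }A\times A.\tag{4.1}$$
The upper bound is clear. If $a\in A$ and $c\notin A$, each arc between them contains an end of $A$, whose label is $0$ or $\varepsilon$. Hence
$$D^\circ(a,c)\ge\ell_a+\ell_c-2(\varepsilon\wedge\ell_c)\ge\ell_a-\varepsilon.$$
Consider a chain from $a\in A$ to $b\in A$ that leaves $A$. Apply this bound to its first exit and its last return, and (2.2) to the steps before and after them. The chain costs at least $\ell_a+\ell_b-2\varepsilon\ge d_A(a,b)-2\varepsilon$. This proves (4.1).

Next,
$$D\le D^\bullet\le D+2\varepsilon\quad\text{on }K\times K.\tag{4.2}$$
Only the upper bound needs proof. Take a $D$-geodesic between two points of $K$. If it avoids the sphere of radius $\varepsilon$, it stays in the interior of $K$. Otherwise, replace the portion between its first and last points on the sphere by two geodesics through the root. This adds at most $2\varepsilon$ to the length. The new path is interior to $K$ except possibly at those two points, and continuity of $D^\bullet$ gives (4.2).

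By (4.1) and (4.2), the distances of $K$ and $\mathbb D$ differ by at most $4\varepsilon$ on $A$. We can thus put a metric on their disjoint union for which the two images of each point of $A$ are at distance $2\varepsilon$. The remaining points of $K$ and $\mathbb D$ are within $\rho+2\varepsilon$ and $\rho'$ of their roots. The measures correspond on $A$, and the remaining masses are $v$ and $v'$. The loops of $\check K$ and $\mathbb D$ correspond up to time $X^+=\lambda_\varepsilon$, and afterwards their labels are at most $\rho$ and $\rho'$. The bound follows. ∎

### 4.2 Convergence of one hull

**Proposition 4.3.** *Let $\eta>0$ and let $F$ be bounded and continuous on $\mathbb R_+^3\times\mathbb M$. As $\varepsilon\to0$,*
$$\varepsilon^{-3}\,\mathbb E\big[F(X^-,X^+,Z,K);\ X^+>\eta\big]\longrightarrow\mathbf n\big[F(0,\zeta,0,\mathbb D);\ \zeta>\eta\big].$$
*The same holds with the event $\{X^->\eta\}$ on the left and $F(\zeta,0,0,\mathbb D)$ on the right. Moreover,*
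$$\limsup_{\varepsilon\to0}\ \varepsilon^{-3}\,\mathbb E\big[\mathrm{Vol}(K)\wedge1;\ X^-\vee X^+\le\eta\big]\le C\sqrt\eta .\tag{4.3}$$

*Proof.* The portions of a Bessel process before and after a last passage time are independent [18]. Hence $A=\mathcal T_{[0,X^+]}$ is independent of the rest $O_\varepsilon$ of the forest, where the part over $[X^+,\infty)$ is shifted to start at $0$. The variables $X^-,Z,\rho,v$ are finite functions of $O_\varepsilon$. Realize all the $O_\varepsilon$ as rescaled copies of a single $O_1$. These four variables are then $\varepsilon^2,\varepsilon^2,\varepsilon,\varepsilon^4$ times fixed random variables, so they tend to $0$.

By Lemma 4.1, the measure $\varepsilon^{-3}\mathbb P$ is obtained by taking a disk under $\mathbf n(\,\cdot\,;\lambda_\varepsilon>0)$ and inserting its forest $\mathcal T_{[0,\lambda_\varepsilon]}$ into an independent $O_\varepsilon$. In this coupling $X^+=\lambda_\varepsilon\uparrow\zeta$. Also $v'\to0$ because the disk has finite volume, and $\rho'\to0$ because its labels are continuous along the contour and vanish at its end.

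Lemma 4.2 now gives $\check K\to\mathbb D$ almost everywhere. Since $L\to\zeta$, this means $K\to\check{\mathbb D}$. The events $\{\lambda_\varepsilon>\eta\}$ increase to $\{\zeta>\eta\}$, which has finite measure. The first limit follows from dominated convergence and the reversal invariance of the disk. For $X^-$, apply the same argument to the mirror image of the forest; the loop then needs no reversal.

For (4.3), split the volume according to the three parts of $\Pi^{-1}(K)$. By the special Markov property and (2.3), the third part has mean volume $\mathbb E[Z]\,\mathbb N^*_\varepsilon(\sigma)=C\varepsilon^4$. By Lemma 4.1 and symmetry, each of the first two contributes at most
$$\mathbf n\big[\mathrm{Vol}(\mathbb D)\wedge1;\ \lambda_\varepsilon\le\eta\big]\ \longrightarrow\ \mathbf n\big[\mathrm{Vol}(\mathbb D)\wedge1;\ \zeta\le\eta\big]\le\int_0^\eta z^2\,\nu(dz)=C\sqrt\eta .$$
Here dominated convergence applies because $\mathbf n[\mathrm{Vol}(\mathbb D)\wedge1]\le\int(z^2\wedge1)\,\nu(dz)<\infty$. ∎

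### 4.3 Convergence of the sequence of hulls

Take two independent Poisson measures of intensity $dt\otimes\mathbf n$, one for each sign, and write their atoms as $(t_i,\zeta_i,\mathbb D_i)$. Let $-\mathcal S_t^\pm$ be the compensated sum of the $\zeta_i$ with $t_i\le t$ and sign $\pm$. Let $\mathcal V_t=\sum_{t_i\le t}\mathrm{Vol}(\mathbb D_i)$, summed over both signs. Let $\mathcal K$ list all the atoms by decreasing weight $e^{-t_i}\zeta_i$.

Thus $\mathcal S^-$ and $\mathcal S^+$ are independent centred $3/2$-stable processes with Lévy measure $(3\sqrt{6\pi})^{-1}|x|^{-5/2}\mathbf 1_{x<0}\,dx$. Given these processes, the $\mathbb D_i$ are independent free disks whose perimeters are the sizes of the jumps.

**Theorem 4.4.** *For any peeling exploration, as $\varepsilon\to0$,*
$$\Big(\big(\widetilde H^-_{\lfloor t\varepsilon^{-3}\rfloor},\widetilde H^+_{\lfloor t\varepsilon^{-3}\rfloor},V_{\lfloor t\varepsilon^{-3}\rfloor}\big)_{t\ge0},\ \mathcal K(\varepsilon)\Big)\xrightarrow{(d)}\big((\mathcal S^-,\mathcal S^+,\mathcal V),\ \mathcal K\big),$$
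*for the local $J_1$ topology on $\mathbb R^3$-valued paths and the product topology on $(\mathbb R_+^2\times\mathbb M)^{\mathbb N}$.*

By (a), this also holds with $\mathbb M_\infty$ in place of $\mathbb M$, which is the form stated in [15].

*Proof.* Fix $\eta,T>0$, and call step $k$ *large* if $X_k^-\vee X_k^+>\eta$. Both lengths exceed $\eta$ with probability $O(\varepsilon^6)$. So, by Proposition 4.3, a step is large with probability asymptotic to $2\nu(\eta,\infty)\varepsilon^3$, and its conditional law given this event converges.

The steps are i.i.d. Hence the finite list of the $(\varepsilon^3k,X_k^-,X_k^+,Z_k,K_k)$, over large steps $k\le T\varepsilon^{-3}$, converges in law to the list of atoms with $t_i\le T$ and $\zeta_i>\eta$. Here an atom is read as $(t_i,\zeta_i,0,0,\mathbb D_i)$ or $(t_i,0,\zeta_i,0,\mathbb D_i)$, according to its sign. It remains to remove the cutoffs.

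*The processes.* Truncate $V$ by keeping only the large steps. Truncate $\widetilde H^\pm$ by replacing $X_k^\pm$ with $X_k^\pm\mathbf 1_{X_k^\pm>\eta}$, and $\varepsilon^2/3$ with the mean of this variable. By (3.2), this mean is asymptotic to $\varepsilon^3\int_\eta^\infty z\,\nu(dz)$. Since the $t_i$ are distinct, the truncated processes converge on $[0,T]$, jointly with the list, to those built from the atoms with $\zeta_i>\eta$. The latter tend to $(\mathcal S^-,\mathcal S^+,\mathcal V)$ as $\eta\to0$.

The truncation error in $\widetilde H^\pm$ is a centred random walk with step variance at most $\varepsilon^3\int_0^\eta z^2\nu(dz)$. By Doob's inequality, its maximum over $T\varepsilon^{-3}$ steps has second moment at most $CT\sqrt\eta$. By (4.3), the error $E$ in $V$ satisfies $\limsup_{\varepsilon\to0}\mathbb E[E\wedge1]\le CT\sqrt\eta$.

*The ordering.* Since $\mathbb P(L>x)\le C\varepsilon^3x^{-3/2}$, a union bound gives
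$$\mathbb P\big(\text{some step }k>T\varepsilon^{-3}\text{ has weight}>\delta\big)\le C\delta^{-3/2}e^{-3T/2},$$
and the same holds for the atoms with $t_i>T$. With probability tending to $1$, we have $Z_k\le\eta$ for all $k\le T\varepsilon^{-3}$. On this event, those of these steps that are not large have weight at most $3\eta$.

Given $m$, choose $\delta$ so that the $m$-th largest weight of an atom exceeds $\delta$ with high probability. Then take $\eta<\delta/3$ and $T$ large. With high probability, the first $m$ terms of $\mathcal K(\varepsilon)$ and of $\mathcal K$ are obtained by sorting the finite lists above. Sorting is continuous at the limit, whose weights are distinct.

Letting $\varepsilon\to0$, then $\eta\to0$ and $T\to\infty$, proves the theorem [4, Theorem 3.2]. ∎

## 5. Nearest-neighbour explorations

Fix $d\in\mathbb R$ and $\vartheta\ge0$, with $\vartheta=1$ if $d=0$, and put $\vartheta'=3\wedge(2+\vartheta)$. Constants may now depend on $d$. For $\varepsilon$ small, let $(U_k)$ be i.i.d. in $[0,1]$ and independent of $\mathfrak H$, with a law that may depend on $\varepsilon$ and satisfies
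$$\mathbb E[U_1]=\tfrac12+d\varepsilon^\vartheta.$$
At step $k$, we shift $\Lambda'$ by $U_kZ_k$. The new root $\mathbf x_k$ cuts the exposed arc into lengths $Y_k^-=U_kZ_k$ and $Y_k^+=(1-U_k)Z_k$.

During $[k-1,k]$, the exploration curve $\Gamma^{(\varepsilon)}$ follows a $D_{k-1}$-geodesic from $\mathbf x_{k-1}$ to $\mathbf x_k$ at constant speed. This geodesic has length $\varepsilon$, so $\Gamma^{(\varepsilon)}$ is $\varepsilon$-Lipschitz for $D$.

### 5.1 The boundary-length processes

Set
$$H_n^\pm=\sum_{k\le n}(Y_k^\pm-X_k^\pm),\qquad J_n^\pm=H_n^\pm-\widetilde H_n^\pm=\sum_{k\le n}\Big(Y_k^\pm-\frac{\varepsilon^2}3\Big).$$
The steps of $J^\pm$ are i.i.d., with mean $\mp\frac{2d}3\varepsilon^{2+\vartheta}$ and $L^4$ norm at most $C\varepsilon^2$. By Doob's inequality,
$$\Big\|\max_{k\le n}\big|J_k^\pm\pm\tfrac{2d}3k\varepsilon^{2+\vartheta}\big|\Big\|_4\le C\varepsilon^2\sqrt n.\tag{5.1}$$
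Let $\mathbf H_\varepsilon(t)$ be the value of $(H^-_n,H^+_n,V_n)$ at $n=\lfloor t\varepsilon^{-\vartheta'}\rfloor$.

**Proposition 5.1.** *Jointly with the convergence in Theorem 4.4, $\mathbf H_\varepsilon$ converges in law to*
$$\begin{cases}\big(\frac{2d}3t,\ -\frac{2d}3t,\ 0\big)_{t\ge0}&\text{if }\vartheta<1,\\[3pt]\big(\mathcal S_t^-+\frac{2d}3t,\ \mathcal S_t^+-\frac{2d}3t,\ \mathcal V_t\big)_{t\ge0}&\text{if }\vartheta=1,\\[3pt]\big(\mathcal S_t^-,\ \mathcal S_t^+,\ \mathcal V_t\big)_{t\ge0}&\text{if }\vartheta>1.\end{cases}$$

*Proof.* By (5.1), $J^\pm_{\lfloor t\varepsilon^{-\vartheta'}\rfloor}$ converges to $\mp\frac{2d}3t\,\mathbf 1_{\vartheta\le1}$, locally uniformly in probability. If $\vartheta\ge1$, add this to Theorem 4.4. If $\vartheta<1$, then $\varepsilon^{-\vartheta'}=o(\varepsilon^{-3})$, and that theorem shows that $\widetilde H^\pm$ and $V$ vanish on this time scale. ∎

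### 5.2 The distance between two centres

Put
$$W_n^\pm=\max_{1\le k\le n}\big(X_k^\pm-H_{k-1}^\pm\big)=\max_{1\le k\le n}\Big(\frac{\varepsilon^2}3-\widetilde H_k^\pm-J_{k-1}^\pm\Big).\tag{5.2}$$
By (3.3), we have $\Lambda_{k-1}(\pm s)=\Lambda_k(\pm(s-X_k^\pm+Y_k^\pm))$ whenever $s\ge X_k^\pm$. Induction on $k$ gives
$$u\ge W_n^\pm\quad\Longrightarrow\quad u+H_n^\pm\ge0\ \text{ and }\ \Lambda(\pm u)=\Lambda_n\big(\pm(u+H_n^\pm)\big).\tag{5.3}$$
Say that the side $\pm$ is *good* if $W_n^\pm\le u$ and $H_n^\pm\le u$. Let $\mathcal G(n,u)$ be the event that at least one side is good.

**Lemma 5.2.** *Let $n\ge1$, $t=n\varepsilon^{\vartheta'}\le1$, $u>0$ and $p\ge1$. Then*
$$\big\|D(\mathbf x_0,\mathbf x_n)\,\mathbf 1_{\mathcal G(n,u)}\big\|_p\le C_p\sqrt u\qquad\text{and}\qquad\mathbb P\big(\mathcal G(n,u)^c\big)\le Ct^2u^{-3}.$$

*Proof.* If the side $\pm$ is good, (5.3) and $D\le D_n$ give
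$$D(\mathbf x_0,\mathbf x_n)\le D\big(\Lambda(0),\Lambda(\pm u)\big)+D_n\big(\Lambda_n(0),\Lambda_n(\pm(u+H_n^\pm))\big),$$
with $0\le u+H_n^\pm\le2u$. By (3.1), the first term is distributed as $\sqrt{3u}\,|G|$. Since $\mathfrak H_n$ is independent of the first $n$ steps, the second term is, given these steps, stochastically dominated by $\sqrt{6u}\,|G|$. Summing over the two sides proves the first bound.

For the second, put
$$M^\pm=\max_{k\le n}|\widetilde H_k^\pm|,\qquad R=\varepsilon^2+\max_{k\le n}\big(|J_k^-|\vee|J_k^+|\big).$$
By (5.2), the side $\pm$ is good as soon as $M^\pm+R\le u$. Since $M^-$ and $M^+$ are independent and have the same law,
$$\mathbb P\big(\mathcal G(n,u)^c\big)\le\mathbb P(R>u/2)+\mathbb P(M^+>u/2)^2.$$
By (5.1), $\|R\|_4\le C(\varepsilon^2\sqrt n+n\varepsilon^{2+\vartheta})$. This is at most $Ct^{2/3}$, because $\varepsilon^2\sqrt n\le(n\varepsilon^3)^{2/3}\le t^{2/3}$ and $n\varepsilon^{2+\vartheta}\le t\le1$. Markov's inequality for $R^3$ bounds the first term by $Ct^2u^{-3}$.

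For $M^+$, split each $X_k^+$ according to whether it exceeds $u$, and centre both parts. Apply Kolmogorov's maximal inequality to the bounded part and Markov's inequality to the other. With (3.2), this gives
$$\mathbb P(M^+>u/2)\le Cn\Big(\frac{\mathbb E[(X^+)^2;X^+\le u]}{u^2}+\frac{\mathbb E[X^+;X^+>u]}u\Big)\le Cn\varepsilon^3u^{-3/2}\le Ctu^{-3/2}.$$
Squaring completes the proof. ∎

**Proposition 5.3.** *If $m\geq0$ and $t=n\varepsilon^{\vartheta'}\le1$, then $\mathbb E[D(\mathbf x_m,\mathbf x_{m+n})^4]\le Ct^{4/3}$.*

*Proof.* The exploration restarted from $\mathfrak H_m$ has the same law as the original one, and $D\le D_m$. So we may take $m=0$. For $y\ge1$, apply Lemma 5.2 with $u=y^{5/3}t^{2/3}$ and $p=30$:
$$\mathbb P\big(D(\mathbf x_0,\mathbf x_n)>yt^{1/3}\big)\le Ct^2u^{-3}+C\Big(\frac{\sqrt u}{yt^{1/3}}\Big)^{30}\le Cy^{-5}.$$
Integrating against $y^3\,dy$ gives the result. ∎

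## 6. Scaling limits of peeling explorations

Set $\Gamma_\varepsilon(t)=\Gamma^{(\varepsilon)}(t\varepsilon^{-\vartheta'})$, and let $\mathfrak X_\varepsilon\in\mathbb M_\infty$ be the class of $(\mathfrak H,D,\mathrm{Vol},\Lambda,\Gamma_\varepsilon)$.

**Theorem 6.1.** *Along any sequence $\varepsilon\to0$, the triples $(\mathfrak X_\varepsilon,\mathbf H_\varepsilon,\mathcal K(\varepsilon))$ are tight, and their last two coordinates converge as in Proposition 5.1.*

*Suppose that the triples converge in law along some sequence. Then, on an extension of the probability space, there are a continuous curve $\Gamma:\mathbb R_+\to\mathfrak H$ with $\Gamma(0)=\Lambda(0)$ and random variables $\widetilde{\mathbf H},\widetilde{\mathcal K}$ with the following property. The class $\mathfrak X$ of $(\mathfrak H,D,\mathrm{Vol},\Lambda,\Gamma)$ is a random variable, and the limit is the law of $(\mathfrak X,\widetilde{\mathbf H},\widetilde{\mathcal K})$.*

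*Proof.* Let $0\le s<t$ with $h=t-s\le1$. If $h\le\varepsilon^{\vartheta'}$, the Lipschitz bound gives
$$D(\Gamma_\varepsilon(s),\Gamma_\varepsilon(t))\le\varepsilon\cdot h\varepsilon^{-\vartheta'}\le\varepsilon\,(h\varepsilon^{-\vartheta'})^{1/3}\le h^{1/3}.$$
Otherwise, round $s$ up and $t$ down to multiples of $\varepsilon^{\vartheta'}$. This costs at most $2\varepsilon\le2h^{1/3}$, and Proposition 5.3 applies. In both cases,
$$\mathbb E\big[D(\Gamma_\varepsilon(s),\Gamma_\varepsilon(t))^4\big]\le C|t-s|^{4/3}.$$
The proof of Kolmogorov's criterion [17, Theorem I.2.1] uses only the triangle inequality, so it applies in the random space $\mathfrak H$. For $\alpha<1/12$ and each $T$, the $\alpha$-Hölder constant of $\Gamma_\varepsilon$ on $[0,T]$ is therefore bounded in $L^4$, uniformly in $\varepsilon$.

The law of $(\mathfrak H,D,\mathrm{Vol},\Lambda)$ is a fixed probability measure on a Polish space, so it is tight. By (b), the $\mathfrak X_\varepsilon$ are tight. Together with Proposition 5.1, this proves the first assertion.

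Forgetting the second curve is continuous. So, in any limit, the first coordinate with this curve forgotten is a Brownian half-plane. By the transfer theorem [10, Theorem 6.10], we can realize the limit on an extension of the probability space so that this half-plane is a.s. the class of $(\mathfrak H,D,\mathrm{Vol},\Lambda)$. Take a representative of the first coordinate and an isometry onto $\mathfrak H$ preserving the measure and the boundary curve. The image of the second curve is the required $\Gamma$. ∎

The main theorem is now proved. We finish by checking that the same estimates give the description of the limit in the drift regime and its Hölder regularity, both obtained in [15, Section 9].

**Corollary 6.2.** *If $\vartheta<1$, then a.s. $\Gamma(t)=\Lambda(2dt/3)$ for all $t\ge0$.*

*Proof.* By symmetry, take $d>0$. Fix $t,\delta>0$, and put $n=\lfloor t\varepsilon^{-\vartheta'}\rfloor$ and $u=2dt/3+\delta$. By (5.2) and the proof of Proposition 5.1, both $W_n^+$ and $-H_n^+$ tend to $2dt/3$ in probability. So, with probability tending to $1$, (5.3) applies with $u+H_n^+\le2\delta$. On this event, $D(\Lambda(u),\mathbf x_n)$ is stochastically dominated by $\sqrt{6\delta}\,|G|$. Letting $\delta\to0$ shows that $D(\Gamma_\varepsilon(t),\Lambda(2dt/3))\to0$ in probability. The claim follows by continuity of the two curves. ∎

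**Corollary 6.3.** *Almost surely, $\Gamma$ is locally $\alpha$-Hölder for every $\alpha<1/3$.*

*Proof.* It suffices to show that $\|D(\mathbf x_0,\mathbf x_n)\|_p\le C_pt^{1/3}$ for every integer $p\geq1$, when $t=n\varepsilon^{\vartheta'}\le1$. Kolmogorov's criterion then applies as above for all $\alpha<1/3$. The resulting bounds pass to the limit, since a bound on a Hölder constant defines a closed subset of $\mathbb M_\infty$.

Take $u=t^{2/3}$ and bisect $\{1,\dots,n\}$ repeatedly, down to singletons. Call a block $I=\{a+1,\dots,b\}$ *bad* if $b-a\ge2$ and $\mathcal G(b-a,u)$ fails for the exploration restarted at time $a$. Put $\Delta_I=D(\mathbf x_a,\mathbf x_b)\mathbf 1_{I\text{ not bad}}$. By Lemma 5.2, and $\varepsilon\le t^{1/3}$ for singletons, we have $\|\Delta_I\|_{4p}\le C_pt^{1/3}$.

A block of generation $j$ that is not a singleton has at most $2^{1-j}n$ steps. By Lemma 5.2, it is bad with probability at most $C4^{-j}$. Disjoint blocks are bad independently, so the number $N_j$ of bad blocks of generation $j$ satisfies $\mathbb E[N_j^{2p}]\le C_p2^{-j}$.

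The maximal blocks that are not bad partition $\{1,\dots,n\}$, and at most $2N_j$ of them belong to generation $j+1$. Hence
$$D(\mathbf x_0,\mathbf x_n)\le\Delta_{\{1,\dots,n\}}+2\sum_{j\ge0}N_j\max_{I\text{ in generation }j+1}\Delta_I .$$
The maximum has $L^{4p}$ norm at most $C_p2^{j/(4p)}t^{1/3}$. By the Cauchy–Schwarz inequality, the $j$-th term has $L^p$ norm at most $C_p2^{-j/(4p)}t^{1/3}$, which is summable. ∎
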